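# Measures of weak non-compactness in $C(K)$ spaces and C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that De Blasi's measure of weak non-compactness $\omega$ and the bidual measure $\operatorname{wk}$ are not equivalent in $C[0,1]$ or in $\ell_\infty$. For every compact Hausdorff space $K$, the best constant in the inequality $\omega\le C\operatorname{wk}$ on $C(K)$ is exactly $2\sup\{n:K^{(n)}\neq\emptyset\}$. In the space of compact operators on a Hilbert space $H$, the two measures are equal if $H$ is separable and non-equivalent otherwise. We also characterize the separable C\*-algebras in which they are equivalent. This answers a question of Kačena, Kalenda and Spurný and four problems of Hamhalter and Kalenda.

## 1. Introduction

For a nonempty bounded subset $A$ of a real or complex Banach space $X$, put
$$\omega(A)=\inf\{c>0: A\subset W+cB_X\text{ for some weakly compact }W\subset X\},$$
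$$\operatorname{wk}(A)=\sup\{\operatorname{dist}(z,X): z\in\overline A^{\,w^*}\subset X^{**}\}.$$
Both quantities vanish exactly on relatively weakly compact sets, and $\operatorname{wk}\le\omega$. The first was introduced by De Blasi [6] and is used in fixed point theory. The second appears in the quantitative Krein, Eberlein–Šmulyan, Gantmacher and James theorems. Define
$$\kappa(X)=\inf\{C\ge0:\ \omega(A)\le C\operatorname{wk}(A)\text{ for all bounded }A\subset X\}\in[0,\infty].$$
The measures are *equivalent* in $X$ if $\kappa(X)<\infty$.

### Previous results

Spaces with $\kappa(X)=\infty$ exist by work of Astala and Tylli [3], as observed by Angosto and Cascales [2]. Further examples are [11, Example 10.1] and the space of Kalenda and Spurný [13, Example 1.4]; see [12]. These spaces are specially constructed sums of renormings. They give no information about spaces containing them, such as $C[0,1]$, because $\omega$ can drop by an arbitrarily large factor when the ambient space is enlarged.

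In the positive direction, $\omega=\operatorname{wk}$ is known in:

- $c_0(\Gamma)$ and $L_1(\mu)$, by Kačena, Kalenda and Spurný [11];
- the spaces of nuclear operators between reflexive $\ell_p$ spaces, by Hamhalter and Kalenda [9];
- preduals of von Neumann algebras and of JBW\*-triples, by Hamhalter, Kalenda, Peralta and Pfitzner [10].

Hamhalter and Kalenda [9] listed five problems. The fifth was solved in [10]. The other four are as follows.

1. Is there a classical Banach space in which the measures are not equivalent?
2. Are they equivalent in $C(K)$, at least for $K=[0,1]$ or for countable $K$? This was first asked in [11, Question 11.1].
3. Are they equivalent in the space $\mathcal K(H)$ of compact operators on a Hilbert space?
4. Are they equivalent in every C\*-algebra?

The first problem is still recorded as open in [12].

### New results

We answer all four problems. For a nonempty compact Hausdorff space $K$, let $K^{(n)}$ be its $n$-th Cantor–Bendixson derivative, and set
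$$r(K)=\sup\{n\ge 0:K^{(n)}\ne\emptyset\}\in\{0,1,2,\dots,\infty\}.$$

**Theorem A.** *For every nonempty compact Hausdorff space $K$,*
$$\kappa(C(K))=2\,r(K).$$
*In particular, the measures are not equivalent in $C[0,1]$, nor in $C(K)$ for countable $K$ with $r(K)=\infty$.*

**Theorem B.** *The measures are not equivalent in the following spaces:*

*(a) every Banach space containing an isomorphic copy of some $C(K)$ with $r(K)=\infty$, in particular $\ell_\infty$, $L_\infty[0,1]$ and every infinite-dimensional von Neumann algebra;*

*(b) $\ell_p(E)$, where $1\le p<\infty$ and $E$ is not weakly sequentially complete, for example $\ell_1(c_0)$;*

*(c) the James space $J$.*

**Theorem C.** *If $H$ is a separable Hilbert space, then $\omega=\operatorname{wk}$ in $\mathcal K(H)$. If $H$ is non-separable, then $\kappa(\mathcal K(H))=\infty$.*

For a C\*-algebra $\mathcal A$, let $J_0=0$, and let $J_{k+1}/J_k$ be the closed ideal of $\mathcal A/J_k$ generated by its minimal projections. Here a projection is *minimal* if the corner it determines is one-dimensional.

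**Theorem D.** *A separable C\*-algebra $\mathcal A$ satisfies $\kappa(\mathcal A)<\infty$ if and only if $J_m=\mathcal A$ for some finite $m$. The condition is necessary for every C\*-algebra.*

By Theorem C, the condition is not sufficient without separability.

### Method

Our construction has parallels in [13]. There, sliding humps are tested by a single functional adapted to all of them. Also, in the example of [13], most of the norm of a sequence is invisible at its weak\* cluster points.

We produce the same effect without renorming, by letting many consecutive humps slide independently. At a weak\* cluster point at most one hump is infinite, so $\operatorname{wk}$ sees only one hump. A functional adapted to all the humps shows that $\omega$ sees their sum. This last step combines Grothendieck's double limit criterion [8] with interlacing tuples, in the spirit of Kalton [14].

The upper bound in Theorem A iterates the truncation used for $c_0(\Gamma)$ in [11]. For non-metrizable $K$ it also needs a point-finiteness lemma, related to Alster's work on scattered Eberlein compacta [1].

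## 2. Three elementary facts

**(F1)** If $T$ is a bounded operator, then $\omega(TA)\le\|T\|\omega(A)$ and $\operatorname{wk}(TA)\le\|T\|\operatorname{wk}(A)$. Hence finiteness of $\kappa$ passes to isomorphic spaces and to complemented subspaces.

**(F2)** If $W$ is weakly compact, then $\operatorname{wk}(A-W)\le\operatorname{wk}(A)$. Indeed, $\overline A^{\,w^*}-W$ is weak\* compact.

**(F3)** Let $(x_i)$ be a family in $A$, let $(\varphi_j)$ be a family in $B_{X^*}$, and take limits along any ultrafilters on the two index sets. Then
$$\Big|\lim_i\lim_j\varphi_j(x_i)-\lim_j\lim_i\varphi_j(x_i)\Big|\le2\operatorname{wk}(A).$$

To see this, let $z=w^*\text{-}\lim x_i$ and $\varphi=w^*\text{-}\lim\varphi_j$. For every $x\in X$ the difference equals $\lim_j(z-x)(\varphi-\varphi_j)$, which has modulus at most $2\|z-x\|$.

## 3. Sliding humps and the lower bounds

Write $[\mathbb N]^p$ for the set of strictly increasing $p$-tuples of positive integers. Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$.

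**Lemma 3.1.** *For $1\le i\le k$, let $(v^i_m)_m$ be a weakly Cauchy sequence in $X$ with weak\* limit $z_i\in X^{**}$. Put*
$$x_s=\sum_{i=1}^k\big(v^i_{s_{2i}}-v^i_{s_{2i-1}}\big),\qquad s\in[\mathbb N]^{2k}.\tag{1}$$
*Then $\operatorname{wk}(\{x_s:s\in[\mathbb N]^{2k}\})\le\max_i\operatorname{dist}(z_i,X)$.*

*Proof.* Set $v^i_\infty=z_i$. Formula (1) now defines a weak\* continuous map on the compact set of nondecreasing tuples in $\overline{\mathbb N}^{2k}$. Its range contains the weak\* closure of our set.

The $i$-th summand lies in $X$ if $s_{2i}<\infty$, and it is zero if $s_{2i-1}=\infty$. The remaining case $s_{2i-1}<\infty=s_{2i}$ occurs for at most one $i$, and that summand lies in $z_i+X$. ∎

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. A *shuffle* is a linear ordering $\pi$ of the variables $s_1,\dots,s_p,t_1,\dots,t_q$ that keeps the $s$-variables in order and the $t$-variables in order. We identify it with a word in the letters $\mathsf s,\mathsf t$.

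For a bounded function $a$ on $[\mathbb N]^p\times[\mathbb N]^q$, let $L_\pi a$ be its iterated limit along $\mathcal U$ in the order $\pi$, with the first variable outermost. This limit depends only on the values of $a$ at tuples whose entries increase strictly in the order $\pi$.

**Lemma 3.2.** *Let $A=\{x_s:s\in[\mathbb N]^p\}\subset X$ be bounded, let $\varphi_t\in B_{X^*}$ for $t\in[\mathbb N]^q$, and put $a(s,t)=\varphi_t(x_s)$. For any two shuffles $\pi,\pi'$,*
$$|L_\pi a-L_{\pi'}a|\le2\,\omega(A).$$

*Proof.* Suppose $A\subset W+cB_X$ with $W$ weakly compact. Choose $w_s\in W$ with $\|x_s-w_s\|\le c$, and put $b(s,t)=\varphi_t(w_s)$. Then $|L_\pi a-L_\pi b|\le c$ for every $\pi$. It therefore suffices to prove that $L_\pi b$ does not depend on $\pi$.

Consider a word $u\,\mathsf s^i\mathsf t^j$ with $i,j\ge1$, and fix the values of the variables in the initial word $u$. The iterated limit in the last $i$ of the $s$-variables is a limit along a single ultrafilter on $\mathbb N^i$, the Fubini power of $\mathcal U$. The same holds for the last $j$ of the $t$-variables. These two limits commute by (F3), since $\operatorname{wk}(W)=0$. Taking the remaining limits gives
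$$L_{u\,\mathsf s^i\mathsf t^j}\,b=L_{u\,\mathsf t^j\mathsf s^i}\,b.$$

If a word has at least three maximal runs of equal letters, interchanging the last two runs lowers the number of runs. So every word can be changed into $\mathsf s^p\mathsf t^q$ or $\mathsf t^q\mathsf s^p$ without changing the limit. These two words also give the same limit, by the case where $u$ is empty. ∎

For $n\ge1$, let $K_n=\overline{\mathbb N}^{\,n}$.

**Proposition 3.3.** *If a linear map $T:C(K_n)\to X$ satisfies $\|f\|\le\|Tf\|\le D\|f\|$ for all $f$, then $\kappa(X)\ge2n/D$.*

*Proof.* For $1\le i\le n$, let $v^i_m$ be the indicator of the clopen set $\{y\in K_n:y_i<m\}$, and let $v^{n+i}_m=-v^i_m$. These $2n$ sequences are bounded and pointwise convergent, hence weakly Cauchy. Each lies in a ball of radius $\frac12$ centred at one of the constants $\pm\frac12$, and so does its weak\* limit. Formula (1) gives
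$$x_s(y)=\sum_{i=1}^n\mathbf 1_{[s_{2i-1},\,s_{2i})}(y_i)-\sum_{i=1}^n\mathbf 1_{[s_{2n+2i-1},\,s_{2n+2i})}(y_i),\qquad s\in[\mathbb N]^{4n}.$$
By Lemma 3.1 and (F1), the set $A=\{Tx_s:s\in[\mathbb N]^{4n}\}$ satisfies $\operatorname{wk}(A)\le D/2$.

For $t\in[\mathbb N]^n\subset K_n$, the Hahn–Banach theorem gives $\varphi_t\in B_{X^*}$ with $\varphi_t(Tf)=f(t)$ for all $f$. The shuffle placing each $t_i$ between $s_{2i-1}$ and $s_{2i}$ gives $\varphi_t(Tx_s)$ the limit $n$. The shuffle placing each $t_i$ between $s_{2n+2i-1}$ and $s_{2n+2i}$ gives the limit $-n$. By Lemma 3.2, $\omega(A)\ge n$. ∎

Let $Y_0$ be a point, and let $Y_{n+1}$ be the one-point compactification of a disjoint sequence of copies of $Y_n$. For $n\geq 1$, both $Y_n$ and $K_n$ are countable compact spaces whose $n$-th derivative is a single point. They are therefore homeomorphic, by the Mazurkiewicz–Sierpiński theorem.

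**Proof that $\kappa(C(K))\ge2r(K)$.** By Proposition 3.3, it suffices to check that $C(K)$ contains $C(Y_n)$ isometrically whenever $K^{(n)}\neq\emptyset$. This is standard, and we recall the argument.

If $K$ is not scattered, it maps continuously onto $[0,1]$, and $C[0,1]$ contains every separable Banach space isometrically.

If $K$ is scattered, it is zero-dimensional. We show by induction on $n$ that it maps onto $Y_n$; the case $n=0$ is trivial. If $n\ge1$ and $K^{(n)}\ne\emptyset$, then $K^{(n-1)}$ is infinite. Hence there is a sequence of disjoint clopen sets, each meeting $K^{(n-1)}$. Map these sets onto the successive copies of $Y_{n-1}$, and map the rest of $K$ to the point at infinity. This is a continuous surjection. ∎

**Proof of Theorem B.** (a) Such a space contains all the spaces $C(K_n)$ with one distortion $D$, so Proposition 3.3 applies. Each of the listed examples contains $\ell_\infty$, and hence $C[0,1]$.

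(b) Let $(v_m)$ be weakly Cauchy in $E$, with weak\* limit $z$ satisfying $d=\operatorname{dist}(z,E)>0$. Some norm-one element of $E^{***}$ vanishes on $E$ and takes the value $d$ at $z$. By Goldstine's theorem there are $\psi_j\in B_{E^*}$ with $z(\psi_j)\to d$ and $\psi_j(v_m)\to0$ for every $m$. Thus
$$\lim_j\lim_m\psi_j(v_m)=d,\qquad \lim_m\lim_j\psi_j(v_m)=0.$$

Let $v^i_m\in\ell_p(E)$ be $v_m$ placed in the $i$-th coordinate. The set $A$ of vectors (1) has $\operatorname{wk}(A)\le d$. The functionals
$$\varphi_t=k^{1/p-1}(\psi_{t_1},\dots,\psi_{t_k},0,0,\dots),\qquad t\in[\mathbb N]^k,$$
have norm at most one. Placing each $t_i$ between $s_{2i-1}$ and $s_{2i}$ gives the limit $k^{1/p}d$. Placing all the $t_i$ last gives $0$. So $\omega(A)\ge k^{1/p}d/2$, and $k$ is arbitrary.

(c) We regard $J$ as the space of null sequences for which
$$\|x\|=\sup_{p_1<\dots<p_l}\Big(\sum_{j<l}|x(p_{j+1})-x(p_j)|^2\Big)^{1/2}$$
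is finite. The sequence $v_m=\mathbf 1_{[1,m)}$ is weakly Cauchy and lies in $B_J$. Taking $v_m^i=v_m$ in (1) gives a set $A$ with $\operatorname{wk}(A)\le1$. The functionals
$$\varphi_t(x)=k^{-1/2}\sum_{i=1}^k\big(x(t_{2i-1})-x(t_{2i})\big),\qquad t\in[\mathbb N]^{2k},$$
have norm at most one. The shuffles $(\mathsf{st})^{2k}$ and $\mathsf s^{2k}\mathsf t^{2k}$ give the limits $\sqrt k$ and $0$. So $\omega(A)\ge\sqrt k/2$. ∎

## 4. The sharp upper bound for $C(K)$

In this section $r(K)=n<\infty$, so $K$ is scattered and zero-dimensional. We do not assume that $K$ is metrizable.

We repeatedly use the fact that a closed subset of $K^{(k)}$ disjoint from $K^{(k+1)}$ is finite. For a nonempty closed set $C\subset K$, put
$$\rho(C)=\max\{k:C\cap K^{(k)}\ne\emptyset\},\qquad \operatorname{top}(C)=C\cap K^{(\rho(C))}.$$
Thus $\operatorname{top}(C)$ is finite. Put $\operatorname{top}(\emptyset)=\emptyset$.

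Suppose that $h$ assigns a finite subset of $K$ to each nonempty finite subset of $K$. Call $D\subset K$ *$h$-closed* if $h(F)\subset D$ for all nonempty finite $F\subset D$.

**Lemma 4.1.** *Let $S$ be a discrete subspace of $K$. Assume that $S\cap\overline D\subset D$ for every $h$-closed set $D$. Then there are clopen sets $U_s\ni s$, for $s\in S$, such that each point of $K$ belongs to $U_s$ for only finitely many $s$.*

*Proof.* We show, by induction on $|T|$, that every $T\subset S$ has such a point-finite family $(U_s)_{s\in T}$.

If $T=\{s_1,s_2,\dots\}$ is countable, choose clopen sets $V_j$ with $V_j\cap S=\{s_j\}$. The sets $V_j\setminus\bigcup_{i<j}V_i$ are disjoint and have the required property.

Now let $T=\{t_\alpha:\alpha<\lambda\}$, where $\lambda=|T|$ is uncountable. We construct an increasing chain of $h$-closed sets $D_\alpha$, $\alpha<\lambda$, with $|D_\alpha|\le|\alpha|+\aleph_0$. Whenever a point $s\in S$ enters the chain, we fix a clopen neighbourhood $N_s$ of it. Start with $D_0=\emptyset$, and take unions at limit ordinals.

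Suppose $D_\alpha$ is given. For every $s\in S\setminus D_\alpha$, provisionally choose a clopen set $N_s\ni s$ disjoint from $D_\alpha$. This is possible by the hypothesis. Let $D_{\alpha+1}$ be the closure of $D_\alpha\cup\{t_\alpha\}$ under $h$ and under the operation
$$E\longmapsto\operatorname{top}\Big(\bigcap_{s\in E}N_s\Big),\qquad E\subset S\text{ finite and nonempty}.$$
Both operations take finite sets to finite sets, so the cardinality bound is preserved. Make the choice of $N_s$ permanent for the points of
$$S_\alpha=S\cap(D_{\alpha+1}\setminus D_\alpha).$$

We claim that each $x\in K$ belongs to $\bigcup_{s\in S_\alpha}N_s$ for only finitely many $\alpha$. Otherwise there are $\alpha_1<\alpha_2<\cdots$ and $s_j\in S_{\alpha_j}$ such that $x\in C_j:=N_{s_1}\cap\dots\cap N_{s_j}$ for all $j$. By construction,
$$\operatorname{top}(C_j)\subset D_{\alpha_j+1}\subset D_{\alpha_{j+1}},$$
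and the last set is disjoint from $N_{s_{j+1}}$. Hence $\rho(C_{j+1})<\rho(C_j)$ for all $j$, which is impossible.

Since $|S_\alpha|<\lambda$, the induction hypothesis gives a point-finite family of clopen neighbourhoods $(U^\alpha_s)_{s\in S_\alpha}$. Put $U_s=U_s^\alpha\cap N_s$ for $s\in S_\alpha$. By the claim, these sets form a point-finite family indexed by $\bigcup_\alpha S_\alpha\supset T$. ∎

**Lemma 4.2.** *Let $A\subset C(K)$ be bounded, and let $k\geq 0$ and $c\ge0$. Suppose that $|f|\le c$ on $K^{(k+1)}$ for all $f\in A$. If $b>c+2\operatorname{wk}(A)$, there is a relatively weakly compact family $(w_f)_{f\in A}$ in $C(K)$ such that $|f-w_f|\le b$ on $K^{(k)}$ for all $f\in A$.*

*Proof.* Fix $c'$ with $c<c'<b-2\operatorname{wk}(A)$. For $f\in A$, the set
$$E_f=\{x\in K^{(k)}:|f(x)|\ge c'\}$$
is finite. The set
$$S=\{x\in K^{(k)}:|f(x)|>b\text{ for some }f\in A\}$$
is contained in $K^{(k)}\setminus K^{(k+1)}$, so it is discrete.

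*Step 1: $S$ satisfies the hypothesis of Lemma 4.1.* For a nonempty finite $F\subset K$, let $A_F=\{f\in A:|f|>b\text{ on }F\}$. Put $h(F)=\bigcap_{f\in A_F}E_f$ if $A_F\ne\emptyset$, and $h(F)=\emptyset$ otherwise.

Suppose that $D$ is $h$-closed and that $s\in(S\cap\overline D)\setminus D$. Fix $g\in A$ with $|g(s)|>b$. We choose $x_j\in D$ and $f_j\in A$ recursively, with $|f_j(s)|<c'$.

At step $j$, the set
$$\{|g|>b\}\cap\bigcap_{i<j}\{|f_i|<c'\}$$
is a neighbourhood of $s$. Choose $x_j\in D$ in it, and let $F=\{x_1,\dots,x_j\}$. Then $g\in A_F$, and $s\notin h(F)$ because $h(F)\subset D$. So some $f_j\in A_F$ satisfies $|f_j(s)|<c'$.

Now $|f_i(x_j)|<c'$ for $i<j$, while $|f_i(x_j)|>b$ for $i\ge j$. By (F3), $b-c'\le2\operatorname{wk}(A)$. This contradicts the choice of $c'$.

*Step 2: the approximating functions.* Take $(U_s)_{s\in S}$ from Lemma 4.1. After shrinking these clopen sets, we may assume that $U_s\cap K^{(k)}=\{s\}$.

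Let $\tau_R$ denote the radial retraction of the scalar field onto $\{|\zeta|\le R\}$. Put $\theta(\zeta)=\zeta-\tau_b(\zeta)$ and $M=\sup_{f\in A}\|f\|$. Define
$$w_f=\tau_M\circ\Big(\sum_{s\in S}\theta(f(s))\,\mathbf 1_{U_s}\Big).\tag{2}$$
Only points of $E_f$ contribute to the sum. So $w_f\in C(K)$, and $\|w_f\|\le M$. On $K^{(k)}$ we have $w_f=\theta\circ f$, and therefore $|f-w_f|\le b$ there.

*Step 3: weak compactness.* By Grothendieck's theorem [8], a bounded subset of $C(K)$ is relatively weakly compact if all its pointwise limits are continuous. Consider a pointwise convergent net $(w_{f_\iota})$. Passing to a subnet, assume that $f_\iota\to z$ weak\* in $C(K)^{**}$, and put $f_\infty(x)=z(\delta_x)$.

Let $e=(b-c')/2$. Since $e>\operatorname{wk}(A)$, there is $u\in C(K)$ with $|f_\infty-u|<e$ everywhere. On $K^{(k+1)}$ we have $|u|<c+e$. Hence the set
$$\{x\in K^{(k)}:|u(x)|\ge c'+e\}$$
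is finite. As $b-e=c'+e$, this set contains every $s\in S$ with $|f_\infty(s)|>b$.

Consequently, formula (2) with $f_\infty$ in place of $f$ involves a finite sum and defines a continuous function. Since $(U_s)$ is point-finite and $\theta,\tau_M$ are continuous, this function is the pointwise limit of $(w_{f_\iota})$. ∎

**Proof that $\kappa(C(K))\le2n$.** Let $A\subset C(K)$ be bounded and let $\varepsilon>\operatorname{wk}(A)$. Choose disjoint clopen neighbourhoods $V_x$ of the finitely many points $x\in K^{(n)}$. Replace each $f\in A$ by $f-\sum_xf(x)\mathbf 1_{V_x}$. This gives a set $A_n$ of functions vanishing on $K^{(n)}$, and a norm compact set $W_n$, such that
$$A\subset A_n+W_n,\qquad A_n\subset A-W_n.$$
By (F2), $\operatorname{wk}(A_n)<\varepsilon$.

For $k=n-1,\dots,0$, apply Lemma 4.2 to $A_{k+1}$ with $c=2(n-k-1)\varepsilon$ and $b=2(n-k)\varepsilon$. Let $W_k$ be the weak closure of the resulting family, and put $A_k=\{f-w_f:f\in A_{k+1}\}$. By (F2) again, $\operatorname{wk}(A_k)<\varepsilon$, so the process can continue.

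At the end, $A_0\subset2n\varepsilon B_{C(K)}$ and $A\subset A_0+W_0+\dots+W_n$. Thus $\omega(A)\le2n\varepsilon$. Letting $\varepsilon\downarrow\operatorname{wk}(A)$ completes the proof of Theorem A. ∎

## 5. Compact operators: proof of Theorem C

Recall that $\mathcal K(H)^{**}=\mathcal B(H)$. On bounded sets, weak\* convergence is convergence of the matrix entries with respect to an orthonormal basis.

### 5.1. The separable case

We use a stopping time argument. A different one is used in [4] to approximate operators on $C(K)$ by weakly compact operators.

We may assume that $H=\ell_2$. For $I\subset\mathbb N$, let $P_I$ be the corresponding coordinate projection. Then
$$\operatorname{dist}(T,\mathcal K(H))=\lim_m\|P_{(m,\infty)}TP_{(m,\infty)}\|,\qquad T\in\mathcal B(H).\tag{3}$$
Let $A\subset\mathcal K(H)$ be bounded and let $\varepsilon>\operatorname{wk}(A)$. We must show that $\omega(A)\le\varepsilon$.

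The set $Z$ of matrices satisfying $|z_{ij}|\le2^{-i-j}$ for all $i,j$ is a norm compact subset of $\mathcal K(H)$. For each $(i,j)$, round the $(i,j)$ entries of all elements of $A$ to a fixed finite $2^{-i-j}$-net. This gives a set $A'$ with $A'\subset A-Z$ and $A\subset A'+Z$. Hence $\operatorname{wk}(A')\le\operatorname{wk}(A)$ and $\omega(A)\le\omega(A')$.

We may therefore assume that each matrix entry takes only finitely many values on $A$. Each entry is then a locally constant function on the compact space $L=\overline A^{\,w^*}$.

For $T\in L$, define $m_0=0$ and
$$m_{l+1}=\min\{m>m_l:\ \|P_{(m_l,m]}TP_{(m_l,m]}\|>\varepsilon\}.$$
If there is no such $m$, set $m_{l+1}=\infty$ and stop. By (3), the process stops after finitely many steps. Put
$$I_l=\{m\in\mathbb N:m_l<m<m_{l+1}\},\qquad R(T)=\sum_lP_{I_l}TP_{I_l}.$$
The operator $R(T)$ is block diagonal, and each block has norm at most $\varepsilon$. So $\|R(T)\|\le\varepsilon$. The last interval $I_l$ is cofinite, so $T-R(T)$ has finite rank.

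The entry $R(T)_{ij}$ equals $T_{ij}$ if no $m_l$ lies in $[\min(i,j),\max(i,j)]$, and it equals $0$ otherwise. It is therefore determined by the upper left corner of $T$ of size $\max(i,j)$. In particular, it is locally constant on $L$.

It follows that the bounded map $T\mapsto T-R(T)$ is weak\* continuous on $L$. Its range $W$ is weak\* compact and lies in $\mathcal K(H)$, so $W$ is weakly compact. Since $A\subset W+\varepsilon B_{\mathcal K(H)}$, we obtain $\omega(A)\le\varepsilon$. ∎

### 5.2. The non-separable case

Fix $N\ge2$. We construct a set $A$ with $\operatorname{wk}(A)\le1$ and $\omega(A)\ge\sqrt N$, using an admissibility condition of Schreier type.

Let $\Gamma\subset\mathbb R$ have cardinality $\aleph_1$. Choose orthonormal systems $(\xi_i)_{i\in\Gamma}$ and $(\zeta_{i,a})_{(i,a)\in\Gamma^2}$ in $H$. For $G\subset\Gamma^2$, write $G_i=\{a:(i,a)\in G\}$. The *rows* of $G$ are the indices $i$ with $G_i\ne\emptyset$. If $|G_i|\le N$ for all $i$, define
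$$T_G=\sum_{(i,a)\in G}\langle\,\cdot\,,\xi_i\rangle\,\zeta_{i,a}.$$
The vectors $T_G\xi_i$ are orthogonal, so $\|T_G\|=\sup_i|G_i|^{1/2}$.

A *configuration* is a finite set $F\subset\Gamma^2$ with $|F_i|=N$ for each of its rows. Its *mesh* is the largest of the diameters of the sets $F_i\subset\mathbb R$; the empty configuration has mesh $0$. Let
$$A=\{T_F:\ F\text{ is a configuration with at most }k\text{ rows and mesh at most }1/k,\text{ for some }k\in\mathbb N\}.$$

**The estimate $\operatorname{wk}(A)\le1$.** Every element of $\overline A^{\,w^*}$ has the form $T_G$, where $\mathbf 1_G$ is the pointwise limit of a net $(\mathbf 1_F)$ with $T_F\in A$. If $|G_i|\le1$ for all $i$, then $\|T_G\|\le1$. Otherwise some $G_i$ contains two points $a\ne b$. The configurations in the net then eventually have at most $1/|a-b|$ rows. So $G$ is finite and $T_G$ is compact.

**The estimate $\omega(A)\ge\sqrt N$.** Suppose that $A\subset W+cB_{\mathcal K(H)}$, where $W$ is weakly compact and $c<\sqrt N$. Put
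$$\delta=1-c/\sqrt N>0,\qquad w(i,a)=\langle w\xi_i,\zeta_{i,a}\rangle .$$
Say that $w$ *hits* a configuration $F$ if, for every row $i$ of $F$, some $a\in F_i$ satisfies $|w(i,a)|\ge\delta$. If $\|T_F-w\|\le c$, then $\sum_{a\in F_i}|1-w(i,a)|^2\le c^2$ for each row $i$, so $w$ hits $F$.

Call $V\subset W$ *large* if there are a countable set $E\subset\Gamma$ and numbers $\eta_k>0$ with the following property. For every $k$, each configuration with at most $k$ rows, with no row in $E$, and with mesh at most $\eta_k$, is hit by an element of $V$. Large sets are nonempty. The set $W$ is large, with $E=\emptyset$ and $\eta_k=1/k$.

*Claim. Let $V$ be large, as witnessed by $E$ and $(\eta_k)$, and let $i\in\Gamma\setminus E$. Then $V_a=\{w\in V:|w(i,a)|\ge\delta\}$ is large for some $a\in\Gamma$.*

Suppose that no $V_a$ is large. Then for each $a$ there is an integer $k(a)$ with this property:

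> For every countable $E'\subset\Gamma$ and every $\eta>0$, some configuration with at most $k(a)$ rows, with no row in $E'$, and with mesh at most $\eta$, is hit by no element of $V_a$.

Indeed, if every $k$ failed to have this property, the union of the corresponding countable sets $E'$ would witness that $V_a$ is large.

Uncountably many $a$ share the same value $k(a)=k$. Among them, choose distinct $a_1,\dots,a_N$ in an interval of length $\eta=\eta_{Nk+1}$. Successively choose configurations $F^1,\dots,F^N$ such that:

- each $F^j$ has at most $k$ rows and mesh at most $\eta$;
- no element of $V_{a_j}$ hits $F^j$;
- their sets of rows are pairwise disjoint and avoid $E\cup\{i\}$.

Then
$$F=\big(\{i\}\times\{a_1,\dots,a_N\}\big)\cup F^1\cup\dots\cup F^N$$
is a configuration with at most $Nk+1$ rows, with no row in $E$, and with mesh at most $\eta$. So some $w\in V$ hits $F$. Row $i$ shows that $w\in V_{a_j}$ for some $j$. But $w$ also hits $F^j$. This contradiction proves the claim.

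Apply the claim repeatedly, starting from $W$. We obtain distinct indices $i_1,i_2,\dots$ and points $b_1,b_2,\dots$ such that all the sets
$$\{w\in W:\ |w(i_j,b_j)|\ge\delta\text{ for }j\le l\},\qquad l\in\mathbb N,$$
are large, and hence nonempty. These sets are weakly compact and decreasing, so they have a common element $w$. Then $\|w\xi_{i_j}\|\ge\delta$ for all $j$, which is impossible for a compact operator.

Thus $\kappa(\mathcal K(H))\ge\sqrt N$ for every $N$. ∎

## 6. C\*-algebras: proof of Theorem D

We use three standard facts.

- The closed ideal generated by the minimal projections of a C\*-algebra is a $c_0$-sum of algebras $\mathcal K(H_i)$; see [7].
- A surjective \*-homomorphism onto a separable nuclear C\*-algebra has a contractive linear right inverse, by Choi and Effros [5].
- Every infinite-dimensional C\*-algebra contains a self-adjoint element with infinite spectrum.

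**Sufficiency.** Let $\mathcal A=J_m$ be separable. Each quotient $J_{k+1}/J_k$ is a countable $c_0$-sum of algebras $\mathcal K(H_i)$ with $H_i$ separable. In particular, it is separable and nuclear. By the lifting theorem, $\mathcal A$ is isomorphic as a Banach space to $\bigoplus_{k<m}J_{k+1}/J_k$.

This sum is isomorphic to a block diagonal subalgebra of $\mathcal K(\ell_2)$, which is complemented by the block diagonal projection. Theorem C and (F1) give $\kappa(\mathcal A)<\infty$.

**Necessity.** Let $\mathcal A$ be any C\*-algebra with $J_m\neq\mathcal A$ for all $m$.

Suppose first that some self-adjoint element $a$ has uncountable spectrum. Then $\operatorname{sp}(a)\setminus\{0\}$ contains a Cantor set $\Delta$. By Borsuk's linear extension theorem, the subalgebra $C_0(\operatorname{sp}(a)\setminus\{0\})$ generated by $a$ contains a copy of $C(\Delta)$. So Theorem B(a) applies.

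Now suppose that all self-adjoint elements have countable spectrum. These spectra are zero-dimensional, so $\mathcal A$ is the closed linear span of its projections. In particular, for every $n$ there is a projection outside $J_n$. We prove the following statement by induction on $n$:

> If $p\notin J_n$ is a projection, then $p\mathcal Ap$ contains a C\*-subalgebra with unit $p$ that is \*-isomorphic to $C(Y_n)$.

For $n=0$, take $\mathbb Cp$.

Let $p\notin J_{n+1}$, and let $q:\mathcal A\to\mathcal A/J_n$ be the quotient map. The corner $q(p\mathcal Ap)$ is infinite-dimensional. Otherwise $q(p)$ would be a finite sum of minimal projections, which would give $p\in J_{n+1}$.

Choose a self-adjoint $a\in p\mathcal Ap$ such that $q(a)$ has infinite spectrum, with spectra computed in the respective corners. There is a sequence of disjoint clopen subsets of $\operatorname{sp}(a)$, each meeting $\operatorname{sp}(q(a))$. The corresponding spectral projections $p_j\le p$ are pairwise orthogonal and lie outside $J_n$.

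By the induction hypothesis, each $p_j\mathcal Ap_j$ contains a unital copy of $C(Y_n)$. These copies and $p$ generate the unitization of their $c_0$-sum, which is $C(Y_{n+1})$. This completes the induction.

Thus $\mathcal A$ contains every $C(K_n)$ isometrically, and Proposition 3.3 gives $\kappa(\mathcal A)=\infty$. ∎
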